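\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=\rm(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}
\newcommand{\OO}{\mathcal{O}_{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Indefinite ternary ADC lattices]{Classification of indefinite ternary ADC lattices over algebraic number fields}
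\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~He classified ternary ADC lattices over local fields and gave two sufficient conditions for an indefinite ternary lattice over a number field to be ADC. We give a necessary and sufficient condition, in terms of finitely many explicit signs, and prove a reciprocity law for these signs. From it we count the ADC classes in every indefinite ternary genus; there may be none, even among maximal lattices. We determine the number fields over which every indefinite ternary locally ADC lattice is ADC, and show that odd class number does not suffice. We also determine the sums of three integral squares in every number field that is not totally real.
\end{abstract}
\maketitle

\section{Introduction}

By a lemma of Aubry, Davenport and Cassels, an integer that is a sum of three rational squares is a sum of three integral squares. Clark \cite{Cl} called a quadratic form \textit{ADC} if it shares this property, and proved that over a number field a form is ADC exactly when it is locally ADC and regular \cite[Theorem 25]{Cl}. Extending work of Clark and Jagy \cite{CJ}, He \cite{He} classified the ADC lattices of rank at most three over non-archimedean local fields, and treated ranks one and two over number fields. An indefinite lattice of rank at least four is always regular. In the indefinite case, therefore, only rank three remains.

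For an indefinite ternary locally ADC lattice, He gave two sufficient conditions for the ADC property: that the space is anisotropic at some finite prime \cite[Theorem 1.13]{He}, and that the field has odd class number \cite[Corollary 1.17]{He}. On isotropic spaces ADC means universal. Here Xu and Zhang \cite{XZ} showed that the local-global principle fails for some ternary lattice if and only if the class number is even, and He, Hu and Xu \cite{HHX} found the corresponding condition for classic lattices.

In this paper we settle the indefinite ternary case. Our starting point is the theory of spinor exceptions of Kneser \cite{Kn}, Hsia \cite{Hs}, Schulze-Pillot \cite{SP} and Xu \cite{Xu}, which Colliot-Th\'el\`ene and Xu \cite{CX} recast as a Brauer--Manin obstruction. That theory deals with one square class at a time. The ADC property involves all square classes at once, and our main point is that their obstructions satisfy a quadratic relation, which can prevent them from vanishing together.

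\medskip
\noindent\textbf{General settings.}
We follow \cite{OM,He}. Let $F$ be a number field or one of its non-archimedean completions, and $V$ a non-degenerate ternary space over $F$ with $Q(x)=B(x,x)$. Put $\delta=-\det V$. All lattices are \textit{integral}, that is, $Q(M)\subseteq\OO$, and \textit{maximal} means maximal among integral lattices on the same space. We write $\HH$ for the binary lattice with form $xy$, and $\mathbb{H}$ for its space. The symmetry in $w$ is $\tau_w$, and $\theta$ is the spinor norm. We use the same letter for a square class and for a representative of it.

\begin{defn}
A lattice $M$ on $V$ is \textit{ADC} if $Q(M)=Q(V)\cap\OO$. Over a number field, $M$ is \textit{locally ADC} if $M_\p$ is ADC for every finite prime $\p$, and \textit{indefinite} if $V_\p$ is isotropic for some archimedean prime $\p$.
\end{defn}

\noindent\textbf{Local settings.}
Let $\pi$ be a uniformizer and $\Delta$ a unit such that $F(\sqrt\Delta)/F$ is quadratic and unramified. We say that $M$ has \textit{even type} if $M\cong\HH\perp\langle d\rangle$ with $\ord(d)$ even. We call such a lattice \textit{ordinary} if $F$ is non-dyadic or $\ord(d)>0$. Since $\HH$ splits every integral lattice containing it, a lattice of even type lies in only one maximal lattice.

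\medskip
\noindent\textbf{Global settings.}
Let $\Omega_F$ be the set of primes of $F$, and $\infty_F$ the set of archimedean ones. We write $h(M)$ and $g(M)$ for the numbers of classes and of spinor genera in $\gen(M)$.

Let $\A$ be the finite group of all $a\in F^\times/F^{\times2}$ such that $F(\sqrt a)/F$ is unramified at every finite prime. For $a\in\A$, let $\chi_a$ be the Artin character of this extension on fractional ideals, and call $\p$ \textit{$a$-inert} if $\chi_a(\p)=-1$. Let $T(a)$ be the set of real primes at which $a<0$. Hilbert reciprocity gives
\begin{equation}\label{eq:artin}
\chi_a(t\OO)=\prod_{\p\in T(a)}\sgn_\p(t)\qquad(t\in F^\times).
\end{equation}
Write $a\OO=\rr(a)^2$. On the subgroup $\A_0=\{u\in\A\mid T(u)=\emptyset\}$ we have the alternating pairing
\[
\omega(u,u')=\chi_u(\rr(u'))\,\chi_{u'}(\rr(u)),
\]
which by \eqref{eq:artin} does not depend on the representatives.

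\medskip
In the rest of this section $F$ is a number field and $M$ is a lattice on $V$. Let $T(V)$ be the set of all $\p\in\Omega_F$ at which $V_\p$ is anisotropic. Almost all $M_\p$ are ordinary. Put
\begin{align*}
X(M)&=\{a\in\A\mid T(a)=T(V),\ M_\p\text{ is ordinary for all $a$-inert }\p\},\\
Y(M)&=\{u\in\A_0\mid M_\p\text{ is ordinary for all $u$-inert }\p\}.
\end{align*}
Then $Y(M)$ is a group, and $X(M)$ is either empty or a coset of $Y(M)$. We have $X(M)=Y(M)$ if and only if $V$ is isotropic. The non-trivial elements of $X(M)$ play the role of the codeterminants of spinor exceptions in \cite{He}.

For $a\in X(M)$, choose a maximal lattice $\Lambda\supseteq M$ and any $v\in V$ with $Q(v)\in a\delta F^{\times2}$, and define
\begin{equation}\label{eq:eps}
\eps_a(M)=\prod_{\p\ a\text{-inert}}(-1)^{\ord_\p 2B(v,\Lambda)-\frac12\ord_\p Q(v)}.
\end{equation}
By Lemma \ref{lem:eps}, such a $v$ exists and the sign is independent of the choices. Finally, let $\E(a)$ be the set of $b\in\OO\cap a\delta F^{\times2}$ that are divisible by no $a$-inert prime.

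\begin{thm}\label{thm:missed}
Suppose that $M$ is locally ADC. The elements of $\OO$ represented by $V$ but not by $\spn(M)$ are exactly the elements of the sets $\E(a)$ with $a\in X(M)$ and $\eps_a(M)=-1$.
\end{thm}

When $V$ is isotropic, some of the sets $\E(a)$ may be empty. This is detected by
\[
q(a)=\prod_{\p\ a\text{-inert}}(-1)^{\frac12\ord_\p(a\delta)}\qquad(a\in Y(M)),
\]
which is well defined by \eqref{eq:artin}. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $M$ is indefinite.
\begin{enumerate}
\item If $V$ is anisotropic, then $M$ is ADC if and only if it is locally ADC and $\eps_a(M)=1$ for all $a\in X(M)$.
\item If $V$ is isotropic, let $e\in V$ be an isotropic vector and $\Lambda\supseteq M$ a maximal lattice. Then $M$ is ADC if and only if it is locally ADC and $\chi_a(2B(e,\Lambda))=1$ for all $a\in Y(M)$ with $q(a)=1$.
\end{enumerate}
\end{thm}

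Together with the local list in \cite[Theorem 1.9]{He}, this classifies the indefinite ternary ADC lattices. To count them, we prove a reciprocity law for the signs.

\begin{thm}\label{thm:rec}
For all $a\in X(M)$ and $u,u'\in Y(M)$,
\[
\eps_a(M)\,\eps_{au}(M)\,\eps_{au'}(M)\,\eps_{auu'}(M)=\omega(u,u').
\]
\end{thm}

\begin{thm}\label{thm:count}
Suppose that $M$ is locally ADC. Then $g(M)$ is the number of $a\in\A$ such that $T(a)\subseteq T(V)$ and $M_\p$ has even type for all $a$-inert $\p$. If $M$ is indefinite, then $h(M)=g(M)$, and the number of ADC classes in $\gen(M)$ is
\begin{enumerate}
\item $h(M)$, if $X(M)=\emptyset$;
\item $h(M)/|Y_1|$, if $V$ is isotropic, where $Y_1$ is the group generated by the $a\in Y(M)$ with $q(a)=1$;
\item $h(M)/(2|Y(M)|)$, if $V$ is anisotropic, $X(M)\ne\emptyset$ and $\omega$ is trivial on $Y(M)$;
\item $0$ in the remaining case.
\end{enumerate}
\end{thm}

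Case (iv) does occur. Example \ref{ex:none} gives an indefinite ternary space that carries no ADC lattice at all.

\begin{thm}\label{thm:fields}
Let $F$ be a number field.
\begin{enumerate}
\item Every indefinite ternary locally ADC $\OO$-lattice is ADC if and only if $T(a)=\infty_F$ for all $a\in\A\setminus\{1\}$. Equivalently, either the narrow class number of $F$ is odd, or $F$ is totally real and $\A=\{1,a\}$ with $a$ totally negative.
\item Every genus of such lattices contains an ADC lattice if and only if either $\omega$ is trivial on $\A_0$, or $T(a)\in\{\emptyset,\infty_F\}$ for all $a\in\A$.
\end{enumerate}
\end{thm}

\begin{re}
If $T(V)$ contains a finite prime, then $X(M)=\emptyset$, and we recover \cite[Theorem 1.13]{He}. On the other hand, \cite[Theorem 1.16 and Corollary 1.17]{He} need a correction when $V$ is definite at some real primes. They hold if the \textit{narrow} class number is odd, but Example \ref{ex:cubic} is a counterexample over a field of class number one.
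\end{re}

For the form of Aubry, Davenport and Cassels itself, the signs can be evaluated in closed form.

\begin{thm}\label{thm:three}
Let $F$ be a number field that is not totally real, and let $0\ne b\in\OO$. Then $b$ is a sum of three squares in $\OO$ if and only if the following conditions hold:
\begin{enumerate}
\item $b$ is a sum of three squares in $F$;
\item $b$ is congruent to a square modulo $2\OO$;
\item if $-b\in F_\p^{\times2}$ for all $\p\mid 2b$, then
\[
\nu(-b):=\prod_{\p\mid2}N_{F_\p/\Q_2}\bigl(\sqrt{-b}\bigr)>0.
\]
\end{enumerate}
\end{thm}

Under (i) and the hypothesis of (iii), the $2$-adic number $\nu(-b)$ is a rational integer independent of the square roots chosen (Lemma \ref{lem:nu}). For instance, $7$ is not a sum of three squares in $\mathbb{Z}[\sqrt{-14}]$, because $\nu(-7)=-7$ there. Imaginary quadratic fields were treated by Estes and Hsia \cite{EH} and by Ji, Wang and Xu \cite{JWX}; see also \cite{CX}. For cyclotomic fields and certain biquadratic fields, see \cite{JW,ZJ}.

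We do not classify the definite ternary ADC lattices. For them, Theorems \ref{thm:missed} and \ref{thm:rec} give only necessary conditions. The definite classic universal ternary forms were recently determined in \cite{KKOY}.

Section \ref{sec:local} contains the local computations, which are the same for dyadic and non-dyadic fields and do not use the classification in \cite{He}. In Section \ref{sec:spinor} we study representations by spinor genera, and in Section \ref{sec:rec} we prove Theorem \ref{thm:rec}. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:missed}, \ref{thm:main}, \ref{thm:count} and \ref{thm:fields}, followed by the two examples. Theorem \ref{thm:three} is proved in Section \ref{sec:three}.

\section{ADC lattices over non-archimedean local fields}\label{sec:local}

In this section $F$ is a non-archimedean local field with maximal ideal $\p$ and Hilbert symbol $(\ ,\ )$. Congruences between orders are modulo $2$.

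\begin{lem}\label{lem:parity}
Let $V\cong\mathbb{H}\perp[d]$ with $d\in\OO^\times$. Let $v\in V$ satisfy $Q(v)\in d\Delta F^{\times2}$, and let $e\in V$ be isotropic.
\begin{enumerate}
\item We have $B(v,e)\ne0$, and for all $\sigma\in O(V)$,
\[
\ord 2B(\sigma v,e)\equiv\ord 2B(v,e)+\ord\theta(\sigma).
\]
\item For every maximal lattice $\Lambda$ on $V$,
\[
\ord 2B(v,\Lambda)\equiv\ord 2B(v,e)+\ord 2B(e,\Lambda).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $e'$ be isotropic with $\lambda=2B(e,e')\ne0$. Write $V=(Fe+Fe')\perp Fg$ with $Q(g)=d$, and $v=xe+ye'+zg$. If $Q(v)=d\Delta t^2$, then
\[
2B(v,e)\cdot2B(v,e')=\lambda^2xy=-\lambda d\,(z^2-\Delta t^2).
\]
The last factor is non-zero and has even order. Hence $B(v,e)\ne0$ and
\begin{equation}\label{eq:star}
\ord 2B(v,e)+\ord 2B(v,e')\equiv\ord 2B(e,e').
\end{equation}

(i) It suffices to treat $\sigma=\tau_w$, for which $B(\sigma v,e)=B(v,\tau_we)$. If $B(e,w)\neq0$, apply \eqref{eq:star} to $e'=\tau_we$, noting that $2B(e,e')=-(2B(e,w))^2/Q(w)$. If $B(e,w)=0$, then $\tau_we=e$ and $w\in Fe+Fg$, so $Q(w)\in dF^{\times2}$ has even order.

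(ii) We may scale $e$ to be primitive in $\Lambda$. By \cite[91:2]{OM}, $\Lambda$ has the form $xy+dz^2$, and a primitive zero of this form has $x$ or $y$ a unit. So $2B(e,\Lambda)=\OO$, and we can write $\Lambda=(\OO e+\OO f)\perp\OO g$ with $Q(f)=0$ and $2B(e,f)=1$. The vector $f'=f+g-Q(g)e$ also has $Q(f')=0$ and $2B(e,f')=1$, and $e,f,f'$ is a basis of $\Lambda$. By \eqref{eq:star}, the orders of $2B(v,e)$, $2B(v,f)$ and $2B(v,f')$ have the same parity. These three elements generate $2B(v,\Lambda)$.
\end{proof}

For $v$ and $\Lambda$ as in the lemma, put
\[
s(v,\Lambda)=(-1)^{\ord 2B(v,\Lambda)-\frac12\ord Q(v)}.
\]
Then
\begin{equation}\label{eq:s}
s(t\sigma v,\Lambda)=(-1)^{\ord\theta(\sigma)}s(v,\Lambda)=s(v,\sigma\Lambda)
\end{equation}
for $t\in F^\times$ and $\sigma\in O(V)$. This sign is the analogue of the parity of the distance between maximal quaternion orders used in \cite{CF}.

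The next lemma is due to He \cite[\S\S4--5]{He}. We give a short direct proof.

\begin{lem}\label{lem:theta}
Suppose that $M$ is ternary ADC. Then $\theta(O^+(M))=\OO^\times F^{\times2}$ if $M$ has even type, and $\theta(O^+(M))=F^\times$ otherwise.
\end{lem}

\begin{proof}
Suppose first that $M\cong\HH\perp\langle d\rangle$. Then $O(M)$ contains symmetries whose spinor norms are $d$ and any given unit. This settles the case of odd $\ord(d)$. If $\ord(d)$ is even, then $O(M)$ preserves the unique maximal lattice containing $M$, so all its spinor norms have even order by \eqref{eq:s}.

Now suppose that $M$ does not contain $\HH$. If $x\in M$ and $Q(x)\in\p$, then $2B(x,M)\subseteq\p$. Indeed, if $2B(x,y)=1$ with $y\in M$, then Hensel's lemma gives $t\in\p$ with $Q(x+ty)=0$, and $\OO x+\OO y\cong\HH$. Hence $\tau_x\in O(M)$ whenever $x\in M$ and $\ord Q(x)\le1$. The space $V$ represents all square classes with at most one exception. As $M$ is ADC, these classes are spinor norms of symmetries of $M$. They make up more than half of $F^\times/F^{\times2}$, so every square class is a product of two of them.
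\end{proof}

For a lattice $M$ on $V$ and an anisotropic $v\in V$, put
\[
\Theta(M,v)=\{\theta(\sigma)\mid\sigma\in O^+(V),\ \sigma v\in M\},
\]
regarded as a subset of $F^\times$. It is stable under multiplication by $\theta(O^+(M))$. By Witt's theorem, it is non-empty if $M$ represents $Q(v)$.

\begin{lem}\label{lem:Theta}
Suppose that $M$ is ternary ADC, that $b=Q(v)\in\OO$ is non-zero, and that $a=\delta b$ is not a square. Then $(a,\cdot)$ is constant on $\Theta(M,v)$ if and only if $a\in\Delta F^{\times2}$, $M$ is ordinary and $b$ is a unit. In this case the constant is $s(v,\Lambda)$, where $\Lambda$ is the maximal lattice containing $M$.
\end{lem}

\begin{proof}
If $(a,\cdot)$ is constant on $\Theta(M,v)$, it is trivial on $\theta(O^+(M))$. By Lemma \ref{lem:theta}, we may therefore assume that $a\in\Delta F^{\times2}$ and that $M$ has the form $xy+dz^2$ with $\ord(d)$ even. Then $b\in d\Delta F^{\times2}$ and $(a,t)=(-1)^{\ord(t)}$.

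Suppose that $m=b-dz^2\in\p$ for some $z\in\OO$. The vectors $(1,m,z)$ and $(\pi,m/\pi,z)$ of $M$ both represent $b$. By Lemma \ref{lem:parity}(i) with $e=(0,1,0)$, rotations carrying $v$ to these two vectors have spinor norms whose orders differ in parity. So $(a,\cdot)$ is not constant. Such a $z$ exists if $b\in\p$. It also exists if $F$ is dyadic and $d$ is a unit, since every residue is then a square.

There remains the case in which $b$ is a unit and $M$ is ordinary. Then either $d\in\p$, or $F$ is non-dyadic and $b/d$ is a non-residue. So $b-dz^2$ is a unit for all $z\in\OO$. If $\sigma v=(x,y,z)\in M$, it follows that $x$ is a unit, whence $2B(\sigma v,\Lambda)=\OO$ and $s(\sigma v,\Lambda)=1$. By \eqref{eq:s}, $(a,\theta(\sigma))=s(v,\Lambda)$.
\end{proof}

\section{Representations by spinor genera}\label{sec:spinor}

From now on $F$ is a number field. For $\p\in\infty_F$ we put $M_\p=V_\p$ and define $\Theta(M_\p,v)$ as above. At a real prime this set is $\mathbb{R}_{>0}$ if $\p\in T(V)$, and $\mathbb{R}^\times$ otherwise.

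The following is the classical criterion of \cite{Kn,Hs,SP}, in a form close to \cite{CX}. We include the proof.

\begin{lem}\label{lem:kneser}
Let $M$ be any lattice on $V$. Let $v\in V$ be such that $b=Q(v)\ne0$ is represented by every $M_\p$, and put $a=\delta b$. Then $\spn(M)$ fails to represent $b$ if and only if $(a,\cdot)_\p$ is constant on $\Theta_\p=\Theta(M_\p,v)$ for every $\p\in\Omega_F$ and the product of these constants is $-1$.
\end{lem}

\begin{proof}
We have $1\in\Theta_\p$ for almost all $\p$. So we must show that $\spn(M)$ represents $b$ if and only if there is an idele $t$ with $t_\p\in\Theta_\p$ for all $\p$ and $\prod_\p(a,t_\p)_\p=1$.

If $\spn(M)$ represents $b$, then $v\in L$ for some $L\in\spn(M)$. As the rank is odd, $M=\Sigma\varphi L$, where $\varphi\in O^+(V)$ and $\Sigma$ is an adelic rotation with trivial spinor norm. Then $t=\theta(\varphi)$ has the required properties.

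Conversely, let $t$ be given. The plane $v^\perp$ is similar to $[1,-a]$. Its local rotations fix $v$, and their spinor norms are the local norms from $F(\sqrt a)$. So $\Theta_\p$ is stable under multiplication by these norms. By class field theory, $t$ is the product of some $c\in F^\times$ and an idelic norm from $F(\sqrt a)$. Hence $c\in\Theta_\p$ for all $\p$. In particular $c$ is positive at the real primes of $T(V)$, so $c=\theta(\varphi)$ for some $\varphi\in O^+(V)$ by \cite[101:8]{OM}.

At each of the finitely many $\p$ with $\varphi v\notin M_\p$, choose a rotation $\sigma_\p$ with $\sigma_\p v\in M_\p$ and $\theta(\sigma_\p)=c$, and replace $M_\p$ by $\varphi\sigma_\p^{-1}M_\p$. The resulting lattice lies in $\spn(M)$ and contains $\varphi v$.
\end{proof}

For $\Sigma\in O^+_{\mathbb{A}}(V)$, let $\kappa_\Sigma$ be the character of $\A$ given by
\[
\kappa_\Sigma(a)=\prod_{\p\notin\infty_F}\chi_a(\p)^{\ord_\p\theta(\Sigma_\p)}.
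\]
If $\sigma\in O^+(V)$, then $\theta(\sigma)$ is positive at the real primes of $T(V)$. So \eqref{eq:artin} gives
\begin{equation}\label{eq:kappa}
\kappa_\sigma(a)=1\qquad\text{if $\sigma\in O^+(V)$ and $T(a)\subseteq T(V)$.}
\end{equation}

\begin{lem}\label{lem:eps}
Let $a\in X(M)$.
\begin{enumerate}
\item $V$ represents $a\delta$, and \eqref{eq:eps} is independent of $v$ and $\Lambda$.
\item $\eps_a(\Sigma M)=\kappa_\Sigma(a)\eps_a(M)$ for all $\Sigma\in O^+_{\mathbb{A}}(V)$.
\item If $e\in V$ is isotropic, then $\eps_a(M)=q(a)\chi_a(2B(e,\Lambda))$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $T(V)=T(a)$ the space $V_\p$ is isotropic. At a prime of $T(a)$ it is definite, with the sign of $\det V$, which is also the sign of $a\delta$. So $V$ represents $a\delta$ by the Hasse--Minkowski theorem.

At an $a$-inert prime, $M_\p$ is ordinary. Hence $\Lambda_\p$ is determined by $M_\p$, and the factor in \eqref{eq:eps} is $s(v,\Lambda_\p)$. Any other choice of $v$ has the form $t\sigma v$ with $t\in F^\times$ and $\sigma\in O^+(V)$. Thus (i) and (ii) follow from \eqref{eq:s} and \eqref{eq:kappa}.

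In (iii), Lemma \ref{lem:parity}(ii) gives
\[
\eps_a(M)=q(a)\,\chi_a(2B(e,\Lambda))\,\chi_a(2B(v,e)\OO),
\]
and the last factor is $1$ because $T(a)=\emptyset$.
\end{proof}

\begin{lem}\label{lem:E}
Let $a\in X(M)$. If $V$ is anisotropic, then $\E(a)\ne\emptyset$. If $V$ is isotropic, then $\E(a)\ne\emptyset$ if and only if $q(a)=1$.
\end{lem}

\begin{proof}
For $c\in a\delta F^{\times2}$, put $\mathfrak{a}=\prod_{\p\ a\text{-inert}}\p^{\ord_\p(c)/2}$. Replacing $c$ by $ct^2$ multiplies $\chi_a(\mathfrak{a})$ by $\chi_a(t\OO)$. If $V$ is anisotropic, then $T(a)\ne\emptyset$, so by \eqref{eq:artin} we can arrange that $\chi_a(\mathfrak{a})=1$. If $V$ is isotropic, then $\chi_a(\mathfrak{a})=q(a)$ for every $c$, and this is $1$ when $c\in\E(a)$.

It remains to show that $\chi_a(\mathfrak{a})=1$ implies $\E(a)\ne\emptyset$. Choose an ideal $\mathfrak{m}$ without $a$-inert factors such that $c\,\mathfrak{a}^{-2}\mathfrak{m}^2$ is integral, and a prime $\mathfrak{q}$ in the narrow class of $\mathfrak{a}\mathfrak{m}^{-1}$. Then $\chi_a(\mathfrak{q})=1$ and $\mathfrak{q}\mathfrak{m}\mathfrak{a}^{-1}=t\OO$ for some $t$. Hence $ct^2\in\E(a)$.
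\end{proof}

\section{A reciprocity law for the signs}\label{sec:rec}

As with R\'edei's reciprocity law (see \cite{St}), the proof comes down to Hilbert reciprocity in a quadratic extension. For a finite extension $K/k$ of local fields, we shall use the projection formula
\begin{equation}\label{eq:proj}
(r,\gamma)_K=(r,N_{K/k}\gamma)_k\qquad(r\in k^\times,\ \gamma\in K^\times).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Suppose first that $V$ is isotropic. Let $\mathfrak{d}$ be the product of $\p^{\ord_\p(\delta)/2}$ over the primes at which $M_\p$ is ordinary. Then $q(a)=\chi_a(\rr(a))\chi_a(\mathfrak{d})$. By Lemma \ref{lem:eps}(iii), $\eps_a(M)$ is the product of $\chi_a(\rr(a))$ and a character of $a\in Y(M)$. The formula follows by expanding, since $\chi_a(\rr(a'))$ is bimultiplicative in $a$ and $a'$.

Now let $V$ be anisotropic. Then $E=F(\sqrt a)$ is a quadratic extension of $F$; write $N$ for its norm. Choose $v_0\in V$ with $c=Q(v_0)\in a\delta F^{\times2}$. The plane $W=v_0^\perp$ is similar to $(E,N)$.

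We claim that $W$ represents $c$, and check this locally. If $a$ is a square at $\p$, then $W_\p$ is hyperbolic. If $\p\in T(a)$, then $V_\p$ is definite, so $W_\p$ has the sign of $c$. If $\p$ is $a$-inert, then $V_\p$ is isotropic, so $W_\p$ represents $-c$, and $-1$ is a local norm. This proves the claim, and we identify $W$ with $(E,cN)$.

The elements $u,u'$ are totally positive and have even order at every finite prime. So they are local norms everywhere, and by Hasse's norm theorem $u=N\alpha$ and $u'=N\alpha'$ with $\alpha,\alpha'\in E$. We compute the four signs with a fixed $\Lambda$ and the four vectors
\[
\beta=1,\ \alpha,\ \alpha',\ \alpha\alpha'\in W.
\]
For a finite prime $\p$, put $s_\p(\beta)=s(\beta,\Lambda_\p)$ if $aN\beta\notin F_\p^{\times2}$, and $s_\p(\beta)=1$ otherwise. Then $\eps_{aN\beta}(M)=\prod_\p s_\p(\beta)$. Put
\[
\eta=\chi_u(\p),\quad\eta'=\chi_{u'}(\p),\quad k=\tfrac12\ord_\p(u),\quad k'=\tfrac12\ord_\p(u').
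\]
We shall show that
\begin{equation}\label{eq:localrec}
s_\p(1)s_\p(\alpha)s_\p(\alpha')s_\p(\alpha\alpha')=\eta^{k'}\eta'^{\,k}\prod_{\PP\mid\p}(\alpha,\alpha')_\PP,
\end{equation}
where $\PP$ runs over the primes of $E$ above $\p$.

\smallskip
\textbf{Case I: $\p$ splits in $E$.}
Write $\alpha=(t,u/t)$ and $\alpha'=(t',u'/t')$ in $E\otimes F_\p=F_\p\times F_\p$. Then
\begin{equation}\label{eq:split}
\prod_{\PP\mid\p}(\alpha,\alpha')_\PP=(t,t')_\p(u/t,u'/t')_\p=(u,u')_\p(u,t')_\p(t,u')_\p.
\end{equation}
This equals $\eta^{\ord_\p t'}\eta'^{\,\ord_\p t}$. So the right side of \eqref{eq:localrec} is $\eta^{n'}\eta'^{\,n}$, where $n=\ord_\p(t)-k$ and $n'=\ord_\p(t')-k'$.

If $\eta=\eta'=1$, both sides are $1$. Otherwise $M_\p$ is ordinary. The vector $e=(0,1)\in W_\p$ is isotropic, and $2B(\beta,e)$ is $c$ times the first coordinate of $\beta$. With $m=\ord_\p2B(e,\Lambda_\p)+\frac12\ord_\p(c)$, Lemma \ref{lem:parity}(ii) gives
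\[
s_\p(\alpha)=\eta^{n+m},\qquad s_\p(\alpha')=\eta'^{\,n'+m},\qquad s_\p(\alpha\alpha')=(\eta\eta')^{n+n'+m}.
\]
Since $s_\p(1)=1$, the left side of \eqref{eq:localrec} is also $\eta^{n'}\eta'^{\,n}$.

\smallskip
\textbf{Case II: $\p$ is inert in $E$.}
Here $aN\beta$ is a non-square exactly when $N\beta$ is a square in $F_\p$. This holds for two or for all four of the $\beta$. If $N\beta=r^2$, then multiplication by $\beta/r$ is a rotation of $W_\p$. Its spinor norm is a norm from $E_\PP$, so it has even order. By \eqref{eq:s}, $s_\p(\beta)=s_\p(1)$. Hence the left side of \eqref{eq:localrec} is $1$.

Let $D$ be a unit of $E_\PP$ such that $E_\PP(\sqrt D)/E_\PP$ is quadratic and unramified. Then $(D,\gamma)_\PP=(-1)^{\ord_\PP\gamma}$, and \eqref{eq:proj} shows that $ND\in\Delta_\p F_\p^{\times2}$. By Hilbert's Theorem 90, an element of $E_\PP^\times$ with square norm lies in $F_\p^\times E_\PP^{\times2}$. So, modulo squares,
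\[
\alpha=rD^i,\qquad\alpha'=r'D^{i'},
\]
where $r,r'\in F_\p^\times$, $(-1)^i=\eta$ and $(-1)^{i'}=\eta'$. Moreover $\ord_\p(r)\equiv k$ and $\ord_\p(r')\equiv k'$ modulo $2$. By \eqref{eq:proj}, $(r,r')_\PP=1$. Therefore $(\alpha,\alpha')_\PP=\eta^{k'}\eta'^{\,k}$, and the right side of \eqref{eq:localrec} is $1$ too.

\smallskip
The real primes of $E$ lie in pairs above real primes of $F$. By \eqref{eq:split} and the positivity of $u$ and $u'$, each pair contributes $1$ to $\prod_\PP(\alpha,\alpha')_\PP$. So the product over the finite primes $\PP$ is $1$ by Hilbert reciprocity in $E$. Multiplying \eqref{eq:localrec} over all finite $\p$ proves the theorem.
\end{proof}

\section{Proof of main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:missed}]
Let $b=Q(v)\in\OO$ be non-zero, and put $a=\delta b$. Since $M$ is locally ADC, Lemma \ref{lem:kneser} applies.

If $\p\in T(V)$, then $v^\perp$ is anisotropic at $\p$, so $a\notin F_\p^{\times2}$. At a real prime, $(a,\cdot)_\p$ is constant on $\Theta_\p$ if and only if $a>0$ or $\p\in T(V)$, and the constant is then $1$. At a finite prime where $a$ is a square, the symbol is trivial. The other finite primes are described by Lemma \ref{lem:Theta}; in particular, the symbol is not constant at a finite prime of $T(V)$.

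Hence the symbol is constant at every prime if and only if $a\in X(M)$ and $b\in\E(a)$. In that case the product of the constants is $\eps_a(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An ADC lattice is locally ADC by \cite[Theorem 25]{Cl}. Since $M$ is indefinite, $\spn(M)$ is the class of $M$ by \cite[104:5]{OM}. The theorem now follows from Theorem \ref{thm:missed} and Lemmas \ref{lem:E} and \ref{lem:eps}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $O'_{\mathbb{A}}(V)$ be the adelic spinor kernel and $O^+_{\mathbb{A}}(M)$ the stabilizer of $M$. The map $\Sigma\mapsto\spn(\Sigma M)$ identifies the finite abelian group
\[
G=O^+_{\mathbb{A}}(V)/O^+(V)O'_{\mathbb{A}}(V)O^+_{\mathbb{A}}(M)
\]
with the set of spinor genera in $\gen(M)$. By \cite[102:7]{OM} and weak approximation, $|G|$ is the index in the idele group of the subgroup generated by $F^\times$ and the ideles $t$ with $t_\p\in\theta(O^+(M_\p))$ for all $\p\in\Omega_F$. By class field theory, this index is the number of square classes $a$ for which $(a,\cdot)_\p$ is trivial on $\theta(O^+(M_\p))$ for all $\p$. Lemma \ref{lem:theta} now gives the formula for $g(M)$.

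Let $M$ be indefinite, so that spinor genera are classes. Part (i) follows from Theorem \ref{thm:missed}. Assume that $X(M)\ne\emptyset$, and consider the group $Z=X(M)\cup Y(M)$. By \eqref{eq:kappa} and Lemma \ref{lem:theta}, $\Sigma\mapsto\kappa_\Sigma$ induces a homomorphism from $G$ to the character group of $Z$. For each $a\ne1$ in $Z$ there is an $a$-inert prime $\p$, and $\theta(O^+(V_\p))=F_\p^\times$. So no $a\neq1$ is killed by every $\kappa_\Sigma$, and the homomorphism is surjective. Thus each character of $Z$ arises from exactly $h(M)/|Z|$ classes.

Suppose that $V$ is isotropic. By Theorem \ref{thm:main} and Lemma \ref{lem:eps}, $\Sigma M$ is ADC if and only if $\kappa_\Sigma$ agrees on $Y_1$ with the character $a\mapsto\chi_a(2B(e,\Lambda))$. This proves (ii).

Suppose that $V$ is anisotropic, so that $|Z|=2|Y(M)|$. Then $\Sigma M$ is ADC if and only if $\kappa_\Sigma(a)=\eps_a(M)$ for all $a\in X(M)$. As $X(M)$ generates $Z$, at most one character of $Z$ takes these values. Fix $a\in X(M)$. Such a character exists if and only if $u\mapsto\eps_a(M)\eps_{au}(M)$ is a character of $Y(M)$. By Theorem \ref{thm:rec}, this holds if and only if $\omega$ is trivial on $Y(M)$. This proves (iii) and (iv).
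\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
If $M$ is indefinite and $a\in X(M)$, then $T(a)\ne\infty_F$. So the condition in (i) forces $X(M)\subseteq\{1\}$, and it is sufficient because $\eps_1(M)=1$. The condition in (ii) excludes case (iv) of Theorem \ref{thm:count}, so it is sufficient as well.

Conversely, let $a\in\A\setminus\{1\}$ with $T(a)\ne\infty_F$, and put $V=[1,1,-a]$. Then $\delta=a$, and $V_\p$ is isotropic if and only if $(a,-1)_\p=1$. So $T(V)=T(a)$, and $V$ is indefinite. At each finite prime, a maximal lattice on $V$ has the form $\HH\perp\langle d_\p\rangle$ with $d_\p$ a unit. Replacing it by the sublattice $\HH\perp\langle4d_\p\rangle$ at the dyadic primes gives a lattice $M$ that is ordinary everywhere.

This lattice is locally ADC, $a\in X(M)$, $Y(M)=\A_0$ and $1\in\E(a)$. By Lemma \ref{lem:eps}(ii), some $L\in\gen(M)$ has $\eps_a(L)=-1$. Then $L$ does not represent $1$, so it is not ADC. If moreover $T(a)\ne\emptyset$ and $\omega$ is non-trivial on $\A_0$, then $\gen(M)$ contains no ADC lattice by Theorem \ref{thm:count}(iv).

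For the second form of (i), note that $\A$ is trivial exactly when the narrow class number is odd, and that the product of two totally negative classes is totally positive.
\end{proof}

\begin{ex}\label{ex:cubic}
Let $F=\Q(\xi)$ with $\xi^3=1+4\xi$. This is the totally real cubic field of discriminant $229$, and its class number is one. We claim that the indefinite form
\[
f=(2-\xi)x^2+xy-\xi(\xi+1)^2y^2-2(\xi^2-\xi-1)xz-4\xi z^2
\]
is locally ADC, but does not represent $-\xi=f(0,0,\frac12)$ over $\OO$.

The conjugates of the unit $\xi$ lie in $(-2,-1)$, $(-1,0)$ and $(2,3)$. Since $\xi^3\equiv1\pmod4$, we have $\xi\in\A$. With $\varpi=\xi+1$, the identities $(2-\xi)\varpi^2=1-\xi$ and $(\xi^2-\xi-1)\varpi=2\xi$ show that
\[
f=x_1^2+x_1x_2-\xi x_2^2-\xi x_3^2,\qquad(x_1,x_2,x_3)=(x/\varpi,\ \varpi y,\ 2z+x/\varpi).
\]
Hence $V\cong[1,-\xi,-\xi]$, $\delta=-1$ and $T(V)=T(\xi)$.

Let $M=\OO^3$ and $\Lambda=\OO\oplus\OO\oplus\frac12\OO$. The lattice $\Lambda$ is integral, and four times its determinant is the unit $\xi^4$. So $\Lambda$ is maximal, and $M_\p=\Lambda_\p$ is ordinary at the non-dyadic primes. The form $f(x,y,0)$ has discriminant $(1+2\xi)^2-8\xi^2$, which is the square of a unit at each dyadic prime. There $M_\p\cong\HH\perp\langle d\rangle$ with $\ord_\p(d)=\ord_\p(4)$. Thus $M$ is ordinary everywhere. It is therefore locally ADC, and $\xi\in X(M)$.

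For $v=(0,1,0)$ we have $Q(v)=-\xi\varpi^2$ and $2B(v,\Lambda)=\OO$. As $\varpi$ is negative at exactly one prime of $T(\xi)$, we get $\eps_\xi(M)=\chi_\xi(\varpi\OO)=-1$. Since $-\xi\in\E(\xi)$, the claim follows from Theorem \ref{thm:missed}.
\end{ex}

\begin{ex}\label{ex:none}
Let $F=\Q(\sqrt{7\cdot23\cdot31},\sqrt[3]{2})$ and $V=[1,1,1]$, which is indefinite because $F$ has a complex prime. We claim that $V$ represents each of $1,7,23,31$, but that no integral lattice on $V$ represents all four. In particular, $V$ carries no ADC lattice.

The numbers $-7,-23,-31$ are squares in $\Q_2$ and generate squares of ideals of $F$. So they lie in $\A$, and their product is the class of $-1$. In particular $-1$ is a square at the dyadic primes, and $T(V)$ consists of the two real primes.

Let $M$ be any maximal lattice on $V$. It is locally ADC by \cite[82:18 and 91:2]{OM}, and it is ordinary at the non-dyadic primes. Hence $-1,-7,-23,-31\in X(M)$ and $23,31\in Y(M)$. The ideals $\rr(23)$ and $\rr(31)$ have norms $23^3$ and $31^3$. By Theorem \ref{thm:rec} and quadratic reciprocity,
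\[
\eps_{-1}(M)\eps_{-23}(M)\eps_{-31}(M)\eps_{-7}(M)=\Bigl(\frac{23}{31}\Bigr)^3\Bigl(\frac{31}{23}\Bigr)^3=-1.
\]
Also,
\[
-23\cdot31\equiv1\ (\mathrm{mod}\ 7),\quad-7\cdot31\equiv6^2\ (\mathrm{mod}\ 23),\quad-7\cdot23\equiv5^2\ (\mathrm{mod}\ 31).
\]
So $b\in\E(-b)$ for $b=1,7,23,31$. By Theorem \ref{thm:missed}, $M$ misses at least one of these four numbers, and so do its sublattices.
\end{ex}

\section{Sums of three squares}\label{sec:three}

In this section $M=\langle1,1,1\rangle$, so $\delta=-1$. At a non-dyadic prime, $M_\p\cong\HH\perp\langle-1\rangle$ is ordinary and ADC. At a dyadic prime, $V_\p$ is isotropic if and only if $(-1,-1)_\p=1$. By \eqref{eq:proj}, this means that $[F_\p:\Q_2]$ is even.

\begin{lem}\label{lem:dyadic}
Let $\p$ be dyadic, and let $b=Q(v)$, with $v\in V_\p$, be a non-zero integer of $F_\p$.
\begin{enumerate}
\item $M_\p$ represents $b$ if and only if $b$ is congruent to a square modulo $2$.
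\item If $M_\p$ represents $b$ and $-b\notin F_\p^{\times2}$, then $(-b,\cdot)_\p$ is not constant on $\Theta(M_\p,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Necessity in (i) is clear. Splitting off the vector $(1,1,1)$ shows that $M_\p$ has the form $2A(x,y)+3z^2$, where $A=x^2+xy+y^2$. Since $A$ represents all units, $\theta(O^+(M_\p))$ contains all units. So in (ii) we may assume that $-b=\Delta t^2$, with $t$ integral and $\Delta=1-4\rho$ for a unit $\rho$.

Suppose that $V_\p$ is isotropic. Then $M_\p$ and the lattice with form $2xy-z^2$ are unimodular, lie on isometric spaces and have the same norm group. So they are isometric by \cite[93:16]{OM}, and (i) follows. For (ii), put $m=2\rho t^2\in\p$. In these coordinates, $(1,m,t)$ and $(\pi,m/\pi,t)$ both represent $b$, and we conclude as in Lemma \ref{lem:Theta}.

Suppose that $V_\p$ is anisotropic. Then $\ord_\p(2)$ and the residue degree are odd, so $\ord_\p A(x,y)=2\min\{\ord_\p x,\ord_\p y\}$. Write $b=2A(x,y)+3z^2$ over $F_\p$. The two terms, if non-zero, have orders of different parity. So $z$ is integral. If $b$ is a square modulo $2$, then so is $2A(x,y)$. Being zero or of odd order, it is then divisible by $2$. Hence $x$ and $y$ are integral, which proves (i). For (ii), note that $\tau_{(1,0,0)}\tau_{(1,1,0)}$, in the original coordinates, lies in $O^+(M_\p)$ and has spinor norm $2$, of odd order.
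\end{proof}

\begin{lem}\label{lem:nu}
Suppose that $[F_\p:\Q_2]$ is even for every dyadic $\p$. Let $b\in F^\times$ be totally positive, and suppose that $a=-b$ lies in $\A$ and is a square at every dyadic prime. Then
\[
\nu(a)=\prod_{\p\mid2}N_{F_\p/\Q_2}(\sqrt a)
\]
is independent of the square roots and equals $\pm N\rr(a)$. Moreover, there are $x,y\in F^\times$ with
\[
b=x^2+y^2\qquad\text{and}\qquad\chi_a(x\OO+y\OO)=\sgn\nu(a).
\]
\end{lem}

\begin{proof}
The local degrees are even, so the signs of the square roots do not matter, and $[F:\Q]$ is even. Hence $\nu(a)^2=N_{F/\Q}(b)=(N\rr(a))^2$.

We have $(-1,b)_\p=1$ for all $\p$. Indeed, $b$ is positive at the real primes, has even order at the non-dyadic primes, and lies in $-F_\p^{\times2}$ at the dyadic primes. So $b=x^2+y^2$ for some $x,y\in F$, and we may take $xy\ne0$.

Let $\p$ be non-dyadic, and put $\mu=\min\{\ord_\p x,\ord_\p y\}$, $\eta=(-1,\pi)_\p$ and $\lambda=(b,\pi)_\p$. Then $\chi_a(\p)=\eta\lambda$. If $\eta=-1$, then $\mu=\ord_\p\rr(a)$. If $\lambda=-1$, then $\ord_\p x=\ord_\p y$, since otherwise $x^2+y^2$ would be a square. In all cases,
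\begin{equation}\label{eq:odd}
\chi_a(\p)^\mu=\eta^{\ord_\p\rr(a)}\lambda^{\ord_\p x}=\eta^{\ord_\p\rr(a)}(b,x)_\p.
\end{equation}
Here $\eta=(-1)^{(N\p-1)/2}=(-1,N\p)_2$, where $(\ ,\ )_2$ is the Hilbert symbol of $\Q_2$.

Let $\p$ be dyadic, and let $r\in F_\p$ satisfy $r^2=a$. Then $\chi_a(\p)=1$. Since $2xr=(x+r)^2+y^2$ and $(-1,2)_\p=1$, formula \eqref{eq:proj} gives
\[
(b,x)_\p=(-1,x)_\p=(-1,r)_\p=(-1,N_{F_\p/\Q_2}(r))_2.
\]
At the archimedean primes, $(b,x)_\p=1$. Multiplying \eqref{eq:odd} over the non-dyadic primes, and using Hilbert reciprocity and $(-1,2)_2=1$, we obtain
\[
\chi_a(x\OO+y\OO)=(-1,N\rr(a))_2\,(-1,\nu(a))_2=(-1,\sgn\nu(a))_2.
\]
The last symbol is $\sgn\nu(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Conditions (i) and (ii) are clearly necessary, so we assume them. Then $b$ is totally positive, and every $M_\p$ represents $b$ by Lemma \ref{lem:dyadic}(i). Since $F$ has a complex prime, $M$ is indefinite. Hence $M$ represents $b$ if and only if $\spn(M)$ does.

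We apply Lemma \ref{lem:kneser} with $a=-b$. At the archimedean primes, $(a,\cdot)_\p$ is trivial on $\Theta_\p$. By Lemmas \ref{lem:Theta} and \ref{lem:dyadic}(ii), it is constant on $\Theta_\p$ at all finite primes if and only if $a$ is a square at every $\p\mid2b$.

Suppose that this holds. Then $a\in\A$. At each dyadic prime the plane $v^\perp$ is hyperbolic, so the local degree is even. We may therefore take $v=(x,y,0)$ with $x,y$ as in Lemma \ref{lem:nu}. Since $2b$ is a unit at the $a$-inert primes, the product of the constants is
\[
\prod_{\p\ a\text{-inert}}s(v,M_\p)=\chi_a(x\OO+y\OO)=\sgn\nu(-b).
\]
So $b$ is represented if and only if $\nu(-b)>0$.
\end{proof}

We conclude with a finite test for the lemma of Aubry, Davenport and Cassels. For imaginary quadratic fields with $2$ inert, the answer is due to Estes and Hsia \cite{EH}.

\begin{cor}
Suppose that $F$ is not totally real. Let $X$ be the set of $a\in\A$ that are negative at all real primes and are squares at all dyadic primes. Then $x^2+y^2+z^2$ is ADC over $\OO$ if and only if $2$ is unramified in $F$ and one of the following holds:
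\begin{enumerate}
\item some dyadic prime has odd degree;
\item all dyadic primes have even degree, $F$ has a real prime, and $\sgn\nu(a)=\chi_a(\rr(a))$ for all $a\in X$;
\item all dyadic primes have even degree, $F$ has no real prime, and $\nu(a)>0$ for all $a\in X$ with $\chi_a(\rr(a))=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\p$ be dyadic. If $\ord_\p(2)=1$, then every local integer is a square modulo $2$. If $\ord_\p(2)>1$, then no uniformizer is a square modulo $2$, although $V_\p$ represents some uniformizer. So, by Lemma \ref{lem:dyadic}(i), $M$ is locally ADC if and only if $2$ is unramified.

In case (i), $X(M)=\emptyset$. Otherwise $X(M)=X$, because $M_\p$ does not contain $\HH$ at a dyadic prime. Lemma \ref{lem:nu} then gives $\eps_a(M)=\chi_a(\rr(a))\sgn\nu(a)$. The space $V$ is isotropic exactly when $F$ has no real prime, and in that case $q(a)=\chi_a(\rr(a))$. The result follows from Theorem \ref{thm:main} and Lemma \ref{lem:eps}(iii).
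\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} T. Chinburg and E. Friedman, \textit{An embedding theorem for quaternion algebras}, J. London Math. Soc. \textbf{60} (1999), 33--44.

\bibitem{Cl} P. L. Clark, \textit{Euclidean quadratic forms and ADC forms I}, Acta Arith. \textbf{154} (2012), 137--159.

\bibitem{CJ} P. L. Clark and W. C. Jagy, \textit{Euclidean quadratic forms and ADC forms II: integral forms}, Acta Arith. \textbf{164} (2014), 265--308.

\bibitem{CX} J.-L. Colliot-Th\'el\`ene and F. Xu, \textit{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem{EH} D. R. Estes and J. S. Hsia, \textit{Sums of three integer squares in complex quadratic fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 211--214.

\bibitem{He} Z. He, \textit{Local information of ADC quadratic lattices over algebraic number fields}, arXiv:2601.05585 (January 2026).

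\bibitem{HHX} Z. He, Y. Hu and F. Xu, \textit{On indefinite $k$-universal integral quadratic forms over number fields}, Math. Z. \textbf{304} (2023); arXiv:2201.10730.

\bibitem{Hs} J. S. Hsia, \textit{Representations by spinor genera}, Pacific J. Math. \textbf{63} (1976), 147--152.

\bibitem{JWX} C. Ji, Y. Wang and F. Xu, \textit{Sums of three squares over imaginary quadratic fields}, Forum Math. \textbf{18} (2006), 585--601.

\bibitem{JW} C.-G. Ji and D.-S. Wei, \textit{Sums of integral squares in cyclotomic fields}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 413--416.

\bibitem{KKOY} V. Kala, S. D. Kominers, M. Oller and P. Yatsyna, \textit{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

\bibitem{Kn} M. Kneser, \textit{Darstellungsma{\ss}e indefiniter quadratischer Formen}, Math. Z. \textbf{77} (1961), 188--194.

\bibitem{OM} O. T. O'Meara, \textit{Introduction to quadratic forms}, Springer, 1963.

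\bibitem{SP} R. Schulze-Pillot, \textit{Darstellung durch Spinorgeschlechter tern\"arer quadratischer Formen}, J. Number Theory \textbf{12} (1980), 529--540.

\bibitem{St} P. Stevenhagen, \textit{R\'edei reciprocity, governing fields, and negative Pell}, arXiv:1806.06250.

\bibitem{Xu} F. Xu, \textit{Representations of indefinite ternary quadratic forms over number fields}, Math. Z. \textbf{234} (2000), 115--144.

\bibitem{XZ} F. Xu and Y. Zhang, \textit{On indefinite and potentially universal quadratic forms over number fields}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2459--2480.

\bibitem{ZJ} B. Zhang and C.-G. Ji, \textit{Sums of three integral squares in biquadratic fields}, J. Number Theory \textbf{138} (2014), 37--47.

\end{thebibliography}
\end{document}
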